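# A short proof of the boundary monotonicity inequality for variationally biharmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Altuntas's boundary monotonicity inequality for variationally biharmonic maps of class $W^{2,2}$, with a general domain metric and $C^3$ boundary data. We write the first variation as a commutator and turn it into an ordinary differential equation in the radius. One identity on spheres then gives the inequality. The proof covers half-balls of every radius, with constants independent of the radius.

## 1. The theorem

Let $m\ge5$. Let $\mathcal N\subset\mathbb R^n$ be a smooth compact submanifold without boundary, with nearest point projection $\pi$. After a translation, all half-balls are centred at $0$. We write $B_s^+=\{|x|<s,\ x^m\ge0\}$, and $S_s^+$, $T_s$ for the curved and flat parts of its boundary.

Fix $R>0$ and a smooth metric $\gamma$ on $B_R^+$ with
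$$\gamma_{ij}(0)=\delta_{ij},\qquad G^{-1}|\theta|^2\le\gamma_{ij}\theta^i\theta^j\le G|\theta|^2,\qquad |\partial_k\gamma_{ij}|,\ |\partial_l\partial_k\gamma_{ij}|\le H .$$
Put $\sigma=\sqrt{\det(\gamma_{ij})}$ and $d\mu=\sigma\,dx$. The Laplace–Beltrami operator is
$$L=\gamma^{ij}\partial_i\partial_j+c^k\partial_k,\qquad c^k=-\gamma^{ij}\Gamma^k_{ij},$$
while $\Delta$ denotes the Euclidean Laplacian. Let $g\in C^3(B_R^+,\mathcal N)$, with $\|Dg\|_{C^2}=\sum_{j=1}^3\sup|D^jg|<\infty$.

Let $u\in W^{2,2}(B_R^+,\mathcal N)$ satisfy $(u,Du)=(g,Dg)$ on $T_R$ in the sense of traces. Following [1], $u$ is *variationally biharmonic* if it is weakly biharmonic and
$$\frac{d}{dt}\Big|_{t=0}\int_{B_R^+}|Lu_t|^2\,d\mu=0,\qquad u_t=\pi(u\circ\varphi_t-g\circ\varphi_t+g),\tag{1}$$
for smooth families $\varphi_t$ of boundary-preserving diffeomorphisms of the half-ball with $\varphi_0=\mathrm{id}$. We use only the boundary condition and (1), the latter only for flows of radial vector fields that vanish near $S_R^+$.

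Write $u_i=\partial_iu$, $u_{ij}=\partial_i\partial_ju$, and
$$I(s)=s^{4-m}\int_{B_s^+}|Lu|^2d\mu,\qquad \Lambda=H+\|Dg\|_{C^2},\qquad \kappa=\max\{\Lambda,\Lambda^{1/3}\}.$$

**Theorem 1.** *Let $u$ be variationally biharmonic. For almost all $0<\rho<r<R$,*
$$
\begin{aligned}
&e^{\chi r}I(r)-e^{\chi\rho}I(\rho)+\mathsf C_1r
+\int_\rho^re^{\chi\tau}\int_{B_\tau^+}\Big(\mathsf C_2\frac{|D^2u|^2}{\tau^{m-5}}+\mathsf C_3\frac{|Du|^2}{\tau^{m-3}}\Big)d\mu\,d\tau\\
&\quad+\int_{B_r^+\setminus B_\rho^+}e^{\chi|x|}\Big(\mathsf C_4\frac{|D^2u|^2}{|x|^{m-5}}+\mathsf C_5\frac{|Du|^2}{|x|^{m-3}}\Big)d\mu\\
&\quad+\int_{S_r^+\cup S_\rho^+}e^{\chi|x|}\Big(\mathsf C_6\frac{|D^2u|^2}{|x|^{m-6}}+\mathsf C_7\frac{|Du|^2}{|x|^{m-4}}\Big)\sigma\,d\mathcal H^{m-1}\\
&\ge4\int_{B_r^+\setminus B_\rho^+}e^{\chi|x|}\Big(\frac{\sum_i|u_i+u_{ij}x^j|^2}{|x|^{m-2}}+(m-2)\frac{|u_ix^i|^2}{|x|^m}\Big)d\mu\\
&\quad+2\Big(\int_{S_r^+}-\int_{S_\rho^+}\Big)e^{\chi|x|}\Big(-\frac{u_i\cdot u_{ij}x^j}{|x|^{m-3}}+2\frac{|u_ix^i|^2}{|x|^{m-1}}-2\frac{|Du|^2}{|x|^{m-3}}\Big)\sigma\,d\mathcal H^{m-1}.
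\end{aligned}\tag{M}
$$
*One can take*
$$\chi=C_0\kappa,\qquad \mathsf C_2=\mathsf C_3=0,\qquad \mathsf C_1=\mathsf C_4=\mathsf C_5=\mathsf C_6=\mathsf C_7=C\kappa,$$
*where $C_0$ and $C$ depend only on $m,\mathcal N,G$. In particular, for a constant metric ($H=0$), the constants $\chi,\mathsf C_1,\dots,\mathsf C_7$ tend to $0$ as $\|Dg\|_{C^2}\to0$.*

### Previous results

The interior monotonicity formula is due to Chang, Wang and Yang [4]. Angelsberg [3] proved it for stationary biharmonic maps in $W^{2,2}$. Gong, Lamm and Wang [6] proved a boundary version for maps in $W^{4,2}$.

Inequality (M) is the main theorem of Altuntas [1, Theorem 1.2]. There the constants depend on $m,\mathcal N,G,H,\|Dg\|_{C^2}$ and $\|u\|_\infty$, and the proof uses $|x|\le1$. Mazowiecka [8] and Altuntas and Scheven [2] rely on this result for boundary regularity. The version quoted in [2], for the Euclidean metric and $R\le1$, has fewer error terms; we recover it in Section 6. I know of no proof for $W^{2,2}$ maps other than Altuntas's.

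### What is new

The contribution is the proof, which also gives the above form of the constants for every $R$.

The argument in [1] expands the first variation in coordinates and passes to the limit in a family of cut-off functions. It then carries the weight $e^{\chi|x|}\sigma$ through a chain of Cartesian integrations by parts on half-annuli, estimating the resulting terms on $T_R$. We replace these steps as follows.

* The first variation is a commutator, evaluated by the Leibniz rule.
* The chain of integrations by parts becomes one unweighted identity on spheres (Lemma 2). We apply it to the zero extension of $u-g$, so no integral over $T_R$ and no boundary-adapted approximation occurs.
* The outcome is a distributional equation in the radius. No limit of cut-off functions is needed, and $e^{\chi s}$ enters only at the end, as an integrating factor.

Several ingredients come from earlier work. The variations (1) are those of [1], and the notion goes back to Scheven [10] for harmonic maps. Radial test fields are used in [1, 3, 4]. Working with $u-g$, and controlling errors by the Bochner identity and interpolation, appear in [6]. Separating radial and spherical derivatives is a familiar device for fourth-order equations; see [5, 7].

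Besides basic facts on Sobolev spaces, we use only the Gagliardo–Nirenberg inequality [9]. For $v\in W^{2,2}\cap L^\infty(B_s,\mathbb R^n)$ on a full ball $B_s\subset\mathbb R^m$, it states that
$$\int_{B_s}|Dv|^4\le C(m,n)\Big(\|v\|_\infty^2\int_{B_s}|D^2v|^2+s^{m-4}\|v\|_\infty^4\Big).\tag{2}$$

## 2. Notation

From now on, $C$ and the constants in $O(\cdot)$ depend only on $m,\mathcal N,G$. Note that $G^{-m/2}\le\sigma\le G^{m/2}$. We use $s=|x|$ as the radial variable and write
$$Z=x^i\partial_i=s\,\partial_s,\qquad \dot F=ZF,\qquad \langle F\rangle(s)=s^{1-m}\int_{S_s^+}F\,d\mathcal H^{m-1}.$$
Thus $\int F\,dx=\int s^m\langle F\rangle\,ds/s$. Define
$$p(u)=4s^2|D\dot u|^2+4(m-2)|\dot u|^2,\qquad b(u)=4|\dot u|^2-2s^2|Du|^2-2s^2Du\cdot D\dot u,$$
$$P=\langle\sigma p(u)\rangle,\qquad \beta=\langle\sigma b(u)\rangle,\qquad Q=\big\langle\sigma\,(s^2|Du|^2+s^4|D^2u|^2)\big\rangle .$$
Since $\partial_i\dot u=u_i+u_{ij}x^j$, inequality (M) with the stated constants is exactly
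$$\int_\rho^re^{\chi s}P\,\frac{ds}s-\Big[e^{\chi s}(I-\beta)\Big]_\rho^r\le C\kappa\Big(r+\int_\rho^re^{\chi s}Q\,ds+\sum_{s\in\{\rho,r\}}s\,e^{\chi s}Q(s)\Big).\tag{3}$$
Both $p(u)$ and $b(u)$ are quadratic forms in $(sDu,s^2D^2u)$ with bounded coefficients. Hence
$$P+|\beta|\le CQ.\tag{4}$$

Let $v=u-g$, extended by zero to the full ball $B_R$. Since $u-g$ and its gradient have zero trace on $T_R$, we have $v\in W^{2,2}(B_R)$. Also $|v|\le\operatorname{diam}\mathcal N$, so (2) gives $Du\in L^4(B_R^+)$.

We measure errors by the functions
$$\varepsilon=\kappa|x|,\qquad M=1+|x||Du|+|x|^2|D^2u|,\qquad K=|x|^{-2}+|Du|^2+|D^2u|.$$
They satisfy $M\le2|x|^2K$ and $\langle M^2\rangle\le C(1+Q)$. Since $m\ge5$, we have $K\in L^2(B_R^+)$.

The definition of $\kappa$ gives $\Lambda\le\kappa^j$ for $j=1,2,3$. Therefore, **on the part of $B_R^+$ where $\varepsilon\le1$**,
$$s^j|D^jg|\le\varepsilon\quad(j=1,2,3),\qquad s^j|D^j\gamma|\le C\varepsilon\quad(j=1,2).\tag{5}$$
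Together with $\gamma_{ij}(0)=\delta_{ij}$, this gives, on the same set,
$$\gamma^{ij}-\delta^{ij},\quad Z\gamma^{ij},\quad \sigma-1,\quad Z\log\sigma,\quad sc^k,\quad sZc^k\ =\ O(\varepsilon),\tag{6}$$
$$sDv=sDu+O(\varepsilon),\qquad s^2D^2v=s^2D^2u+O(\varepsilon),\qquad s^2\Delta v=s^2Lu+O(\varepsilon M).\tag{7}$$

## 3. Two lemmas

Neither lemma uses the stationarity condition (1).

**Lemma 2.** *In the sense of distributions on $(0,R)$,*
$$Z\big\langle b(v)+2s^2\Delta v\cdot\dot v\big\rangle=\big\langle4s^2\Delta v\cdot(\ddot v+\dot v)-p(v)\big\rangle.\tag{8}$$

*Proof.* As $v$ vanishes on the lower half-ball, we may take $\langle\cdot\rangle$ over full spheres. We prove this version for every $v\in W^{2,2}(B_R)$. Both integrands are quadratic in $(Dv,D^2v)$, so both brackets converge in $L^1_{\rm loc}(0,R)$ under mollification. We may thus assume that $v$ is smooth.

Let $\nabla$ and $\Delta_S$ be the gradient and Laplacian in the variable $x/|x|\in S^{m-1}$. They commute with $Z$, and
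$$s^2\Delta v=\ddot v+(m-2)\dot v+\Delta_Sv,$$
$$p(v)=4\big(|\ddot v|^2+|\nabla\dot v|^2+(m-2)|\dot v|^2\big),\qquad b(v)=2\big(|\dot v|^2-|\nabla v|^2-\dot v\cdot\ddot v-\nabla v\cdot\nabla\dot v\big).$$
Using $\langle\Delta_Sv\cdot F\rangle=-\langle\nabla v\cdot\nabla F\rangle$, we obtain
$$
\begin{aligned}
\big\langle b(v)+2s^2\Delta v\cdot\dot v\big\rangle&=\big\langle2(m-1)|\dot v|^2-2|\nabla v|^2-4\nabla v\cdot\nabla\dot v\big\rangle,\\
\big\langle4s^2\Delta v\cdot(\ddot v+\dot v)-p(v)\big\rangle&=4\big\langle(m-1)\dot v\cdot\ddot v-\nabla v\cdot\nabla\dot v-|\nabla\dot v|^2-\nabla v\cdot\nabla\ddot v\big\rangle .
\end{aligned}
$$
The second line is $Z$ applied to the first. ∎

**Lemma 3.** *There is $\delta=\delta(m,\mathcal N,G)\in(0,1]$ such that, for almost every $s\in(0,R)$ with $\kappa s\le\delta$,*
$$J(s):=s^{4-m}\int_{B_s^+}K^2\,dx\le C\big(1+Q(s)+I(s)\big).$$

*Proof.* For smooth maps, $|D^2v|^2-|\Delta v|^2=\partial_i(v_j\cdot v_{ij}-v_i\cdot\Delta v)$. The divergence theorem and mollification give, for almost every $s$,
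$$\int_{B_s}|D^2v|^2\le\int_{B_s}|\Delta v|^2+C\int_{\partial B_s}|Dv||D^2v|.$$
Let $\kappa s\le1$. By (7), on $B_s^+$ we have
$$K\le C\big(|x|^{-2}+|Dv|^2+|D^2v|\big),\qquad |\Delta v|\le|Lu|+C\kappa sK,\qquad |x|^3|Dv||D^2v|\le CM^2.$$
Applying first (2) and then the integral inequality above, we find
$$J\le C+Cs^{4-m}\int_{B_s}|D^2v|^2\le C(1+Q+I)+C(\kappa s)^2J .$$
Since $J$ is finite, the last term can be absorbed when $\kappa s\le\delta$ and $C\delta^2\le\frac12$. ∎

Put $\ell=\delta/\kappa$, with $\ell=\infty$ if $\kappa=0$, and let $R_0=\min\{R,\ell\}$.

## 4. The first variation

Let $\eta=\eta(s)$ be smooth, constant near $0$, and supported in $[0,R_0)$. The flow $\varphi_t$ of the vector field $\eta x$ preserves rays and is the identity near $S_R^+$. It is therefore admissible in (1). Set
$$U_t=\pi(u-g+g\circ\varphi_{-t}),\qquad L_tF=\big(L(F\circ\varphi_t)\big)\circ\varphi_{-t},\qquad \mu_t=(\varphi_t)_*\mu .$$
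Then $u_t=U_t\circ\varphi_t$, so
$$\int|Lu_t|^2d\mu=\int|L_tU_t|^2d\mu_t.$$

We may differentiate the right side under the integral sign. Indeed, nothing depends on $t$ outside a compact subset of $B_R^+$. The coefficients of the second-order operator $L_t$ and the density of $\mu_t$ are smooth in $(t,x)$, and $g\circ\varphi_{-t}$ is $C^3$ in $(t,x)$. By the chain rule, $L_tU_t$ is $C^1$ in $t$ for almost every $x$. For small $t$, both $L_tU_t$ and its $t$-derivative are bounded by a fixed multiple of $1+|Du|^2+|D^2u|\in L^2$.

Put $h=D\pi(u)\dot g$. At $t=0$,
$$\partial_tU_t=-\eta h,\qquad \partial_tL_t=[L,\eta Z],\qquad \partial_t\mu_t=-\operatorname{div}_\gamma(\eta x)\,\mu=-(\dot\eta+m\eta+\eta Z\log\sigma)\,\mu .$$
The commutator has order two, so it acts on $W^{2,2}$. Thus (1) becomes
$$\int\Big(2Lu\cdot\big([L,\eta Z]u-L(\eta h)\big)-|Lu|^2(\dot\eta+m\eta+\eta Z\log\sigma)\Big)d\mu=0.\tag{9}$$
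With $w=\dot u-h$, the Leibniz rule gives
$$[L,\eta Z]u-L(\eta h)=\eta\big([L,Z]u-Lh\big)+2\gamma^{ij}\partial_i\eta\,\partial_jw+(L\eta)\,w .$$
Here $\partial_i\eta=s^{-2}x^i\dot\eta$ and $L\eta=s^{-4}\gamma^{ij}x^ix^j\ddot\eta+(L\log s)\dot\eta$. Sorting (9) by derivatives of $\eta$, we get
$$\int\Big(a_0\eta+s^{-4}(a_1\dot\eta+a_2\ddot\eta)-\sigma|Lu|^2\big((m-4)\eta+\dot\eta\big)\Big)dx=0,\tag{10}$$
with coefficients that do not depend on $\eta$:
$$
\begin{aligned}
a_0&=2\sigma Lu\cdot\big([L,Z]u-2Lu-Lh\big)-\sigma|Lu|^2Z\log\sigma,\\
a_1&=2\sigma s^2Lu\cdot\big(2\gamma^{ij}x^i\partial_jw+s^2(L\log s)\,w\big),\\
a_2&=2\sigma\,\gamma^{ij}x^ix^j\,Lu\cdot w .
\end{aligned}
$$

We claim that on $B_{R_0}^+$
$$
\begin{aligned}
a_0&=O(\varepsilon K^2),\\
a_1&=2s^2\Delta v\cdot\big(2\ddot v+(m-2)\dot v\big)+O(\varepsilon M^2),\\
a_2&=2s^2\Delta v\cdot\dot v+O(\varepsilon M^2).
\end{aligned}\tag{11}
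$$
By (5), the quantities $\dot g$, $sD\dot g$ and $s^2D^2\dot g$ are $O(\varepsilon)$. The derivatives of $\pi$ are bounded on $\mathcal N$, so the chain rule gives
$$h=O(\varepsilon),\qquad sDh=O(\varepsilon M),\qquad Lh=O(\varepsilon K).$$
By (6), $Lu=O(K)$ and
$$[L,Z]u-2Lu=-(Z\gamma^{ij})u_{ij}-(c^k+Zc^k)u_k=O(\varepsilon K).$$
This proves the bound on $a_0$.

For $a_1$ and $a_2$, use $w=\dot v+\dot g-h$ and (7) to get
$$w=\dot v+O(\varepsilon),\qquad sDw=sD\dot v+O(\varepsilon M),\qquad s^2Lu=s^2\Delta v+O(\varepsilon M).$$
All three quantities are $O(M)$. By (6), the coefficients $\sigma$, $\gamma^{ij}$ and $s^2L\log s$ differ by $O(\varepsilon)$ from $1$, $\delta^{ij}$ and $m-2$. Substituting proves (11).

## 5. Proof of Theorem 1

**Step 1: an equation in the radius.** Given $\phi\in C_c^\infty(0,R_0)$, take $\eta(s)=\int_s^\infty\tau^{3-m}\phi(\tau)\,d\tau$ in (10). Then
$$\dot\eta=-s^{4-m}\phi,\qquad \ddot\eta=s^{4-m}\big((m-4)\phi-\dot\phi\big).$$
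By Fubini's theorem, for every integrable $F$,
$$\int F\eta\,dx=\int\phi(s)\Big(s^{4-m}\int_{B_s^+}F\,dx\Big)\frac{ds}s .$$
Put $A(s)=s^{4-m}\int_{B_s^+}a_0\,dx$. Since $\dot I=(4-m)I+\langle s^4\sigma|Lu|^2\rangle$, equation (10) becomes
$$\int\Big(\big(A-\langle a_1\rangle+(m-4)\langle a_2\rangle+\dot I\,\big)\phi-\langle a_2\rangle\dot\phi\Big)\frac{ds}s=0 .$$
That is, in the sense of distributions on $(0,R_0)$,
$$Z\big(I+\langle a_2\rangle\big)=\langle a_1-(m-4)a_2\rangle-A.$$
Subtract (8). The function
$$\Phi=I-\langle b(v)\rangle+\big\langle a_2-2s^2\Delta v\cdot\dot v\big\rangle$$
then satisfies
$$s\Phi'=\langle p(v)\rangle+\big\langle a_1-(m-4)a_2-4s^2\Delta v\cdot(\ddot v+\dot v)\big\rangle-A .$$
The right side is locally integrable. After a change on a null set, $\Phi$ is therefore locally absolutely continuous on $(0,R_0)$.

By (11), the second bracket in each of the last two formulas has integrand $O(\varepsilon M^2)$. By (6) and (7), the differences $p(v)-\sigma p(u)$ and $b(v)-\sigma b(u)$ are also $O(\varepsilon M^2)$. Finally, $|A|\le C\kappa sJ$ by (11). Using $\langle M^2\rangle\le C(1+Q)$ and Lemma 3, we find $C_*=C_*(m,\mathcal N,G)$ such that, almost everywhere on $(0,R_0)$,
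$$|\Phi-(I-\beta)|\le C_*\kappa s\,(1+Q),\qquad \Big|\Phi'-\frac Ps\Big|\le C_*\kappa\,(1+Q+I).\tag{12}$$

**Step 2: radii $r<\ell$.** Choose $C_0=\max\{C_*,\,2(m-4)/\delta\}$ and $\chi=C_0\kappa$. By (4) and (12), $\Phi\ge I-C(1+Q)$. So $\chi\Phi$ compensates the term $C_*\kappa I$ in (12), and
$$(e^{\chi s}\Phi)'\ge e^{\chi s}\Big(\frac Ps-C\kappa(1+Q)\Big).$$
Integrate from $\rho$ to $r$, and use (12) to replace $\Phi$ by $I-\beta$ at the endpoints. Since $e^{\chi s}\le e^{C_0\delta}$ on $(0,R_0)$, the error terms that do not contain $Q$ total at most $C\kappa r$. This proves (3) for almost all $\rho<r<R_0$. If $R\le\ell$, we are done.

**Step 3: the remaining radii.** For $s\ge\ell/2$ we have $\chi s\ge m-4$. Hence $e^{\chi s}s^{4-m}$ is nondecreasing there, and so is $e^{\chi s}I(s)$. In the same range $\kappa s\ge\delta/2$, so (4) gives $P+|\beta|\le C\kappa sQ$. These two facts prove (3) when $\rho\ge\ell/2$.

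Finally, let $\rho<\ell/2$ and $r\ge\ell$. For almost every $\tau\in(\ell/2,\ell)$, inequality (3) holds on both $(\rho,\tau)$ and $(\tau,r)$. Adding the two gives (3) on $(\rho,r)$, with the extra error $C\kappa\big(\tau+2\tau e^{\chi\tau}Q(\tau)\big)$. The average of this error over $\tau\in(\ell/2,\ell)$ is at most
$$C\kappa\Big(r+4\int_\rho^re^{\chi s}Q\,ds\Big).$$
After enlarging $C$, this proves (3), and hence (M), in all cases. ∎

## 6. The version with fewer error terms

For $R\le1$, the error terms containing $|Du|^2$ can also be dropped. For almost every $s$, the restriction of $Dv$ to $\partial B_s$ lies in $W^{1,2}$ and vanishes on the lower hemisphere. Poincaré's inequality on the sphere gives $\langle|Dv|^2\rangle\le Cs^2\langle|D^2v|^2\rangle$. Since $s\le1$, it follows that
$$Q\le C\big(\Lambda^2+\langle s^4|D^2u|^2\rangle\big).$$
The right side of (3) is therefore at most
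$$C\kappa e^{\chi}(1+\Lambda^2)\Big(r+\int_{B_r^+\setminus B_\rho^+}\frac{|D^2u|^2}{|x|^{m-5}}\,dx+\int_{S_r^+\cup S_\rho^+}\frac{|D^2u|^2}{|x|^{m-6}}\,d\mathcal H^{m-1}\Big).$$
The prefactor tends to $0$ with $\Lambda$. For the Euclidean metric, this implies the form of the inequality quoted in [2, Theorem 2.2].

## References

1. S. Altuntas, *Derivation of a boundary monotonicity inequality for variationally biharmonic maps*, arXiv:1711.03348. Our numbering and comparisons refer to this version. Journal version: *A boundary monotonicity inequality for variationally biharmonic maps and applications to regularity theory*, Ann. Global Anal. Geom. 54 (2018).
2. S. Altuntas and C. Scheven, *Blow-up analysis and boundary regularity for variationally biharmonic maps*, arXiv:1907.01908.
3. G. Angelsberg, *A monotonicity formula for stationary biharmonic maps*, Math. Z. 252 (2006), 287–293.
4. S.-Y. A. Chang, L. Wang and P. C. Yang, *A regularity theory of biharmonic maps*, Comm. Pure Appl. Math. 52 (1999), 1113–1137.
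5. J. Dávila, L. Dupaigne, K. Wang and J. Wei, *A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem*, arXiv:1303.6059.
6. H. Gong, T. Lamm and C. Wang, *Boundary regularity of stationary biharmonic maps*, arXiv:1105.0384.
7. L. Liu and H. Yin, *Neck analysis for biharmonic maps*, arXiv:1312.4600.
8. K. Mazowiecka, *Boundary regularity for minimizing biharmonic maps*, arXiv:1804.04545.
9. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115–162.
10. C. Scheven, *Variationally harmonic maps with general boundary conditions: boundary regularity*, Calc. Var. Partial Differential Equations 25 (2006), 409–429.
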